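\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
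\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\mathcal H\mathit{om}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wgt}{\operatorname{wt}}

\title[Semiorthogonal decompositions in arbitrary characteristic]{Semiorthogonal decompositions for powers of a curve and for some reflection groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a smooth complex curve $C$, Polishchuk and Van den Bergh decomposed the category $D^b_{S_n}(C^n)$ into derived categories of products of symmetric powers of $C$. We construct such a decomposition for a smooth curve over any noetherian ring, for instance over $\Z$. It lives on the derived category of a sheaf of Schur algebras, which has $D^b_{S_n}(C^n)$ as a Verdier quotient and coincides with it when $n!$ is invertible. The embeddings lift the functors of Polishchuk and Van den Bergh, and the proof is elementary. We also extend their decompositions for the groups $G(m,1,n)$ and the Weyl groups of types $A$, $B$, $G_2$, $F_4$ to every characteristic not dividing the order of the group. In the remaining characteristics the equivariant category itself has no decomposition into derived categories of smooth varieties.
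\end{abstract}
\maketitle

\section*{Introduction}

Suppose that a finite group $G$ acts effectively on a smooth variety $X$, and that the quotients $X^g/C(g)$ of the fixed loci by the centralizers are all smooth. In characteristic zero, Polishchuk and Van den Bergh \cite[Conj.\ A]{PV} predicted a semiorthogonal decomposition of the equivariant derived category $D^b_G(X)$ into the categories $D^b(X^g/C(g))$. Over $\C$ they proved two main results. Theorem B of \cite{PV} gives an explicit decomposition for $S_n$ acting on the $n$th power of a smooth curve. Theorem C of \cite{PV} treats the reflection representations of $G(m,1,n)$ and of the Weyl groups of types $A_n$, $B_n$, $G_2$, $F_4$.

Later work has added invariant divisors \cite{LP}, actions on abelian varieties \cite{LR}, complex reflection groups of rank two and real ones of rank three \cite{IN}, \cite{Krug}. Pan \cite{Pan} has shown that the prediction, taken literally, can fail when some $X^g/C(g)$ is disconnected. We know of no version of Theorems B and C in positive or mixed characteristic. Their proofs use the decomposition theorem and a formality argument based on the absolute values of Frobenius eigenvalues, and these need coefficients of characteristic zero.

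In this paper we find the exact range of characteristics in which the two theorems hold. We also show that Theorem B is a special case of a statement valid over any base ring.

Let $k$ be a commutative noetherian ring and $C$ a smooth quasiprojective curve over $k$. Let $\la$ be a partition of $n$ with $\ell$ parts, $r_i$ of which are equal to $i$. We embed $C[\la]=C^\ell$ into $C^n$ by repeating the $j$th coordinate $\la_j$ times, and we put
$$W_\la=\prod_i S_{r_i},\qquad C^{(\la)}=C[\la]/W_\la=\prod_i C^{(r_i)}.$$
Let $\ov Z_\la\subset C^{(\la)}\times C^n$ be the scheme-theoretic image of $S_n\times C[\la]$ under $(w,z)\mapsto([z],wz)$. Its two projections $p_\la$ and $p'_\la$ define a functor
$$\cN_\la=(p'_\la)_*\,p_\la^*:D^b(C^{(\la)})\to D^b_{S_n}(C^n)$$
(we will see that $p_\la$ is flat). For $k=\C$ this is the functor of \cite{PV}. Next, let $\pi:C^n\to C^{(n)}$ be the quotient map, and consider the sheaf of {\it Schur algebras}
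$$\cS_n(C)=\bigl(\pi_*\cO_{C^n}\ot_k M_n(k)^{\ot n}\bigr)^{S_n}$$
on $C^{(n)}$. It has an idempotent $f$ with $f\cS_n(C)f\simeq S_n\ltimes\pi_*\cO_{C^n}$ (see \S\ref{schur-sec}), so there is a functor
$$\Theta:D^b(\cS_n(C))\to D^b_{S_n}(C^n),\qquad M\mapsto \sgn\ot fM.$$

\vspace{2mm}
\noindent{\bf Theorem I}. {\it Let $C$ be a smooth quasiprojective curve over a noetherian ring $k$.

\noindent(i) The morphisms $p_\la$ are flat. There are fully faithful functors $\wt\cN_\la:D^b(C^{(\la)})\to D^b(\cS_n(C))$ with $\Theta\circ\wt\cN_\la\simeq\cN_\la$, such that $\Hom(\wt\cN_\la(\cdot),\wt\cN_\kappa(\cdot))=0$ unless $\la\le\kappa$ in the dominance order. Every total order $\la^{1}\prec\dots\prec\la^{p}$ on the partitions of $n$ that refines the dominance order gives a semiorthogonal decomposition
$$D^b(\cS_n(C))=\bigl\langle \wt\cN_{\la^1}D^b(C^{(\la^1)}),\dots,\wt\cN_{\la^p}D^b(C^{(\la^p)})\bigr\rangle.$$

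\noindent(ii) The functor $\Theta$ is a Verdier quotient functor. If $n!$ is invertible in $k$, it is an equivalence, so the $\cN_\la$ are fully faithful and
$$D^b_{S_n}(C^n)=\bigl\langle \cN_{\la^1}D^b(C^{(\la^1)}),\dots,\cN_{\la^p}D^b(C^{(\la^p)})\bigr\rangle.$$

\noindent(iii) If $k$ is regular of finite dimension, then $\cS_n(C)$ has finite global dimension on every affine open subset of $C^{(n)}$.}
\vspace{2mm}

For linear actions we prove the following.

\vspace{2mm}
\noindent{\bf Theorem II}. {\it Let $G$ be a Weyl group of type $A_n$, $B_n$, $G_2$ or $F_4$, or the group $G(m,1,n)$. Let $k$ be a field in which $|G|$ is invertible, containing in the last case a primitive $m$th root of unity, and let $V$ be the natural representation of $G$ over $k$. Then each $V^g/C(g)$ is an affine space, and $D^b_G(V)$ has a semiorthogonal decomposition into the categories $D^b(V^g/C(g))$, one for each conjugacy class.}
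\vspace{2mm}

For $G(m,1,n)$ there is again a version over any noetherian ring (Theorem \ref{wreath-thm}). We also extend to positive characteristic the decompositions of \cite{PV} for $G^n\rtimes S_n$ acting on $C^n$ (Proposition \ref{Gn-prop}) and for arbitrary Weyl groups (Theorem \ref{weyl-thm}). The last result shows that the hypotheses on the characteristic are optimal. In particular, for $0<\operatorname{char}k\le n$ the equivariant category has to be modified.

\vspace{2mm}
\noindent{\bf Theorem III}. {\it Let $k$ be a field whose characteristic divides $|G|$, and let $G$ act on a quasiprojective $k$-scheme $X$ with $X^G\ne\emptyset$. Then $D^b_G(X)$ has no semiorthogonal decomposition into derived categories of smooth varieties. This applies to all linear actions and to the action of $S_n$ on $C^n$.}
\vspace{2mm}

We do not settle the problem for general actions of groups of invertible order, nor for the other reflection groups with smooth $V^g/C(g)$, such as $H_3$ and $H_4$.

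The proof of Theorem I uses no constructible sheaves, so over $\C$ it supplies the direct argument whose absence is noted in the introduction of \cite{PV}. For $C=\A^1$ we write down explicit elements of the Schur algebra over $\Z$. Their action on tensor products of exterior powers shows that they are independent over every field, and the Cauchy identity for $q$-Whittaker polynomials shows that they form a basis. This basis gives a chain of heredity ideals. A second count of degrees identifies the resulting kernels with $\cO_{\ov Z_\la}$.

Several ideas in the proofs come from representation theory. In characteristic zero the chain of ideals for $\A^1$ is essentially the Howe duality for current algebras of Feigin, Khoroshkin and Makedonskyi \cite{FKM}. Our elements are divided power versions of the basis of Chari and Loktev \cite{CL}, combined in the manner of Green's codeterminants \cite{Green}. The use of a Cauchy identity to turn an estimate into an equality goes back to \cite{BBCKL}. The algebra attached to $C=\mathbb G_m$ is the affine Schur algebra, whose affine quasi-heredity is due to Deng and Yang \cite{DY}. The passage to wreath products is modelled on \cite{KM} and \cite{Kos}. For Weyl groups we replace purity by parity \cite{JMW}, as McNamara \cite{McN} does in the case of connected stabilizers. The pieces are then identified by the Hochschild homology argument of \cite[\S2]{PV}.

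Section \ref{prelim-sec} collects facts on heredity idempotents and Schur algebras. Section \ref{line-sec} deals with the affine line. In Section \ref{curve-sec} we prove Theorem I and treat wreath products. The proof of Theorem II is completed in Section \ref{weyl-sec}, and Theorem III is proved in Section \ref{wild-sec}.

\medskip
\noindent{\it Conventions}. Products and unadorned tensor products are over $k$. For a coherent sheaf of algebras $\cA$ we write $D^b(\cA)$ for the bounded derived category of coherent left $\cA$-modules. In a semiorthogonal decomposition there are no morphisms from right to left. Sheaves on a scheme finite over $Y$ are identified with their direct images on $Y$. The conjugate of a partition $\la$ is $\la'$.

\section{Preliminaries}\label{prelim-sec}

\subsection{Heredity idempotents}\label{hered-sec}

Let $Y$ be a quasiprojective $k$-scheme, $\cA$ a coherent $\cO_Y$-algebra, and $e$ a global idempotent of $\cA$. Put $\cB=e\cA e$ and $\cJ=\cA e\cA$. The exact functor $M\mapsto eM$ has a fully faithful left adjoint, so it is a Serre quotient functor. By \cite[Thm.\ 3.2]{Miy}, it induces a Verdier quotient functor $D^b(\cA)\to D^b(\cB)$. It is an equivalence if $e$ is {\it full}, that is, if $\cJ=\cA$.

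\begin{defi}
We call $e$ a {\it heredity idempotent} if $\cA e$ and $e\cA$ are locally projective of finite type over $\cB$ and the multiplication $\cA e\ot_\cB e\cA\to\cA$ is injective. We say that $\cA$ {\it has layers} $\cB_1,\dots,\cB_r$ if this list arises from the list $(\cA)$ by repeatedly replacing an algebra $\cA'$ with the pair $(e\cA'e,\ \cA'/\cA'e\cA')$, for a heredity idempotent $e$ of $\cA'$, and deleting zero algebras. The same terms are used for rings.
\end{defi}

Full idempotents are heredity idempotents, by Morita theory. If $e$ is a heredity idempotent of $A$ and $A'$ is flat over $k$, then $e\ot1$ is a heredity idempotent of $A\ot A'$. Thus, if flat algebras $A$ and $A'$ have flat layers $B_i$ and $B'_j$, then $A\ot A'$ has layers $B_i\ot B'_j$. The next lemma is standard in the theory of quasi-hereditary algebras (cf.\ \cite{Kle}).

\begin{lem}\label{hered-lem}
Let $e$ be a heredity idempotent of $\cA$.

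\noindent(i) The functor $j_*=\uHom_\cB(e\cA,\cdot)$ and the restriction of scalars from $\cA/\cJ$ are fully faithful on derived categories, and $D^b(\cA)=\langle j_*D^b(\cB),D^b(\cA/\cJ)\rangle$.

Now let $Y=\operatorname{Spec}R$, and write $A,B,J$ for the global sections.

\noindent(ii) If $B$ and $A/J$ have finite global dimension, then so does $A$.

\noindent(iii) With $HH_0(A)=A/[A,A]$, one has $HH_0(A)\simeq HH_0(B)\oplus HH_0(A/J)$ as $R$-modules. This isomorphism is graded if all the data are graded.
\end{lem}

\begin{proof}
(i) The functor $j_*$ is exact and right adjoint to the exact functor $M\mapsto eM$, and $ej_*=\operatorname{id}$. Hence $j_*$ is fully faithful and $D^b(\cA)=\langle j_*D^b(\cB),\mathcal K\rangle$, where $\mathcal K$ consists of the complexes whose cohomology is killed by $\cJ$. The ideal $\cJ\simeq\cA e\ot_\cB e\cA$ is locally projective on both sides, and $\cJ\ot_\cA M=0$ for any $\cA/\cJ$-module $M$. So $\cA/\cJ\ot^{L}_\cA M\simeq M$. By adjunction the restriction of scalars is fully faithful, and its image is then $\mathcal K$.

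(ii) Since $J$ is projective, $A/J$-modules have bounded projective dimension over $A$. The same holds for the modules $Ae\ot_BN$. It remains to note that the kernel and cokernel of $Ae\ot_BeM\to M$ are $A/J$-modules.

(iii) The sequence $HH_0(B)\to HH_0(A)\to HH_0(A/J)\to0$ is exact, because $aea'\equiv ea'ae$ modulo commutators. Its first map has a left inverse, which sends $a\in A$ to the Hattori--Stallings trace of $a$ on the projective right $B$-module $Ae$.
\end{proof}

\subsection{Schur algebras}\label{schur-sec}

For a flat $k$-module $M$ put $\Gamma^nM=(M^{\ot n})^{S_n}$. For a flat $k$-algebra $H$ and $N\ge n$ put
$$\bS_{N,n}(H)=\Gamma^n(M_N(H)).$$
Let $E_{ab}$ be the matrix units. For a composition $\nu=(\nu_1,\dots,\nu_N)$ of $n$, let $e_\nu$ be the sum of the tensors $E_{i_1i_1}\ot\dots\ot E_{i_ni_n}$ in which each index $i$ occurs $\nu_i$ times. These are orthogonal idempotents with sum $1$. Conjugation by $w^{\ot n}$, for a permutation matrix $w$, permutes the entries of $\nu$. So the $e_\nu$ with $\nu$ a partition generate the unit ideal. In particular, $\bS_{N,n}(H)$ is cut out of $\bS_{N',n}(H)$ by a full idempotent whenever $N'\ge N\ge n$.

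Let $f=e_{(1^n)}$. There is an isomorphism
$$S_n\ltimes H^{\ot n}\simeq f\,\bS_{N,n}(H)f,$$
which sends $w$ to $w^{\ot n}f$, and $h_1\ot\dots\ot h_n$ to the sum of the $n!$ permutations of $h_1E_{11}\ot\dots\ot h_nE_{nn}$. If $n!$ is invertible, then $f$ is full. Indeed, in the subalgebra $\End_{S_n}((k^N)^{\ot n})$ the idempotent $f$ projects onto the regular representation, while $e_\nu$ projects onto a transitive permutation module, which is then a direct summand of the regular one.

If $U\subset C$ is an affine open subset, then $\cS_n(C)(U^{(n)})=\bS_{n,n}(\cO(U))$. The sets $U^{(n)}$ cover $C^{(n)}$, and the $e_\nu$ are global idempotents. Together with \S\ref{hered-sec}, this proves the assertions about $\Theta$ in Theorem I(ii).

\section{The case of the affine line}\label{line-sec}

\subsection{Tensor products of exterior powers}

Let $K$ be a field, let $z_1,\dots,z_\ell\in K$ be distinct, and let $0\le c_j\le m$ for $j=1,\dots,\ell$. The space
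$$U=\Lambda^{c_1}K^m\ot_K\dots\ot_K\Lambda^{c_\ell}K^m$$
has a standard basis formed from the basis $v_1,\dots,v_m$ of $K^m$. The {\it weight} of a standard vector records, for each $i$, the number of factors containing $v_i$. The vector $u_0=\bigotimes_j v_1\wedge\dots\wedge v_{c_j}$ has weight $\mu$, where $\mu_i=\#\{j\mid c_j\ge i\}$. All other standard vectors have weights strictly smaller than $\mu$ in the dominance order, which compares partial sums.

For $a\ne b$ and a symmetric polynomial $g$ in $r\ge0$ variables, define an operator on $U$ by
\begin{equation}\label{F-eq}
F_{ab}(g)=\sum_{T\subset\{1,\dots,\ell\},\ |T|=r}g(z_T)\prod_{j\in T}E_{ab}^{(j)}.
\end{equation}
Here $z_T=(z_j)_{j\in T}$, and $E_{ab}^{(j)}$ acts on the $j$th factor as a derivation.

To a partition $\mu$ with at most $m$ parts we attach a set $\mathbf B_m(\mu)$ of words in the symbols $F_{ab}(g)$. The set $\mathbf B_1(\mu)$ consists of the empty word, of degree $0$ and weight $\mu$. For $m\ge2$, the set $\mathbf B_m(\mu)$ consists of the words
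\begin{equation}\label{word-eq}
b=b'\cdot F_{m1}(s_{\alpha_1})\cdots F_{m,m-1}(s_{\alpha_{m-1}})
\end{equation}
given by the following data:
\begin{itemize}
\item a partition $\nu=(\nu_1,\dots,\nu_{m-1})$ with $\mu_i\ge\nu_i\ge\mu_{i+1}$, and a word $b'\in\mathbf B_{m-1}(\nu)$;
\item for each $i<m$, a partition $\alpha_i$ with at most $\mu_i-\nu_i$ parts, all at most $\nu_i-\mu_{i+1}$.
\end{itemize}
In \eqref{word-eq}, $s_{\alpha_i}$ is the Schur polynomial in $\mu_i-\nu_i$ variables. We set $\deg b=\deg b'+\sum|\alpha_i|$ and $\wgt b=(\wgt b',|\mu|-|\nu|)$.

\begin{lem}\label{generic-lem}
The vectors $bu_0$, $b\in\mathbf B_m(\mu)$, form a basis of $U$, and $bu_0$ has weight $\wgt b$.
\end{lem}

\begin{proof}
The claim about weights is clear. For the rest we use induction on $m$, the case $m=1$ being trivial. Write $U=\bigoplus_TU_T$, where $U_T$ is spanned by the standard vectors in which $v_m$ occurs exactly in the factors $j\in T$. Each nonzero $U_T$ is a space of the same kind for $K^{m-1}$, with $c_j$ lowered by one for $j\in T$, compatibly with the operators $F_{ab}(g)$ for $a,b<m$. Let $u_T$ be its highest vector. Its weight $\nu(T)$ is given by
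$$\nu(T)_i=\mu_i-|T_i|,\qquad T_i=\{j\in T\mid c_j=i\}.$$

Fix $\nu$ and $\alpha=(\alpha_i)$ as above, and put $y_\alpha=\prod_iF_{mi}(s_{\alpha_i})u_0$. The weight of $y_\alpha$ is $(\nu,|\mu|-|\nu|)$, so its component in $U_T$ vanishes unless $\nu\le\nu(T)$. If $\nu(T)=\nu$, this component is a multiple of $u_T$. A product of operators $E_{mi}^{(j)}$ takes $u_0$ to a nonzero multiple of $u_T$ only if it is $\prod_{i<m}\prod_{j\in T_i}E_{mi}^{(j)}$. Therefore
$$y_\alpha\equiv\sum_{\nu(T)=\nu}\Bigl(\prod_{i<m}s_{\alpha_i}(z_{T_i})\Bigr)u_T\mod\bigoplus_{\nu(T)>\nu}U_T.$$

For each $i$ the matrix $(s_{\alpha_i}(z_{T_i}))_{\alpha_i,T_i}$ is square. By the bialternant formula, it differs by nonzero factors in the columns from the $(\mu_i-\nu_i)$th exterior power of the Vandermonde matrix of $\{z_j\mid c_j=i\}$. So it is invertible. By induction, the vectors $b'u_T$ form a basis of $U_T$. Hence the vectors $b'y_\alpha$ give a basis of $\bigoplus_{\nu(T)=\nu}U_T$ modulo the summands with $\nu(T)>\nu$. Letting $\nu$ vary, we get the assertion.
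\end{proof}

In particular, the only word of weight $\mu$ is the one in which every $g$ is the constant $1$ in zero variables. We denote it by $1$.

We need two identities for the $q$-Whittaker polynomials $P_\mu(y)=P_\mu(y;q,0)$. They are the case $t=0$ of the branching rule and of the Cauchy identity for Macdonald polynomials \cite[Ch.\ VI, \S\S4, 6, 7]{Mac}. With $\nu$ as above, and $(q)_r=(1-q)\cdots(1-q^r)$, they read
\begin{align}
P_\mu(y_1,\dots,y_m)&=\sum_\nu y_m^{|\mu|-|\nu|}P_\nu(y_1,\dots,y_{m-1})\prod_{i<m}\binom{\mu_i-\mu_{i+1}}{\mu_i-\nu_i}_q,\label{branch-eq}\\
\prod_{i,j}\prod_{d\ge0}\frac1{1-q^dy_iy'_j}&=\sum_\mu\frac{P_\mu(y)P_\mu(y')}{\prod_i(q)_{\mu_i-\mu_{i+1}}}.\label{cauchy-eq}
\end{align}
Since $q$-binomial coefficients count partitions in a rectangle, \eqref{branch-eq} gives
\begin{equation}\label{count-eq}
\sum_{b\in\mathbf B_m(\mu)}q^{\deg b}y^{\wgt b}=P_\mu(y_1,\dots,y_m).
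\end{equation}

\subsection{A basis of the Schur algebra}\label{basis-sec}

Consider the graded algebra
$$\bS=\bS_{n,n}(k[x])=\bigl(k[x_1,\dots,x_n]\ot M_n(k)^{\ot n}\bigr)^{S_n},\qquad \deg x_p=1.$$
Orbit sums of monomials form a basis of $\bS$. So $\bS$ is obtained by base change from $\Z$, and its Hilbert series is the coefficient of $t^n$ in $\prod_{d\ge0}(1-tq^d)^{-n^2}$. Transposition of matrices gives an anti-involution $s\mapsto s^t$. We interpret our words as elements of $\bS$ by setting
\begin{equation}\label{F2-eq}
F_{ab}(g)=\sum_{I\subset\{1,\dots,n\},\ |I|=r}g(x_I)\prod_{p\in I}E_{ab}^{(p)}.
\end{equation}

Let $\la$ be a partition of $n$ with $\ell$ parts. We write
$$\mu=\la',\qquad\eps_\la=e_\mu,\qquad\mathbf B_\la=\mathbf B_n(\mu),\qquad R_\la=k[z_1,\dots,z_\ell]^{W_\la}.$$
The diagonal matrices in $\eps_\la\bS\eps_\la$ form a subalgebra $D_\la\simeq\bigotimes_i\Gamma^{\mu_i}(k[x])$. Define a homomorphism
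\begin{equation}\label{D-eq}
D_\la\to R_\la,\qquad d=\bigotimes_ig_i\mapsto\bar d=\prod_ig_i(z_1,\dots,z_{\mu_i}).
\end{equation}
It is surjective. Indeed, its image contains the coefficients of the monic polynomials $\prod_{j\le\mu_i}(t-z_j)$. Hence it contains those of their successive quotients $\prod_{\la_j=i}(t-z_j)$, which generate $R_\la$. Working over $\Z$, we choose a set $\mathbf D_\la\subset D_\la$ of homogeneous elements that maps bijectively onto a basis of $R_\la$.

When $k$ is a domain, let $K$ be the fraction field of $k[z_1,\dots,z_\ell]$, and put $U_\la=\bigotimes_j\Lambda^{\la_j}K^n$. Let $\bS$ act on $(K^n)^{\ot n}$ by sending the first $\la_1$ variables $x_p$ to $z_1$, the next $\la_2$ to $z_2$, and so on. This action commutes with the Young subgroup $S_\la$. The kernel of $(K^n)^{\ot n}\to U_\la$ is the sum of the fixed subspaces of the transpositions in $S_\la$, in any characteristic. So $U_\la$ is an $\bS$-module. It has the following properties.
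\begin{itemize}
\item The element \eqref{F2-eq} acts by \eqref{F-eq}, since the terms in which $I$ meets a block twice act by zero.
\item For the bilinear form making the standard basis orthonormal, $b^t$ is adjoint to $b$ for every word $b$.
\item An element $d\in D_\la$ acts by $u\mapsto\bar d\,(u,u_0)u_0$.
\item If $\eps_\kappa U_\la\ne0$, then $\kappa'\le\la'$, that is, $\kappa\ge\la$.
\end{itemize}

Fix a total order $\prec$ refining the dominance order, and let $J_{\prec\la}\subset\bS$ be the ideal generated by the $\eps_\kappa$ with $\kappa\prec\la$. It kills $U_\rho$ for all $\rho\succeq\la$.

\begin{thm}\label{basis-thm}
For any $k$, the elements
\begin{equation}\label{basis-eq}
a\,d\,b^t,\qquad |\la|=n,\quad a,b\in\mathbf B_\la,\quad d\in\mathbf D_\la,
\end{equation}
form a $k$-basis of $\bS$. Those attached to the partitions $\kappa\prec\la$ form a basis of $J_{\prec\la}$.
\end{thm}

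\begin{proof}
First let $k$ be a field. An element \eqref{basis-eq} attached to $\la$ acts on $U_\la$ by
\begin{equation}\label{action-eq}
u\mapsto\bar d\,(u,bu_0)\,au_0.
\end{equation}
By Lemma \ref{generic-lem}, these operators are linearly independent over $k$. The elements attached to $\kappa\prec\la$ act on $U_\la$ by zero. Consequently:

\smallskip
$(*)$ {\it a nontrivial linear combination of the elements \eqref{basis-eq} acts nontrivially on $U_\rho$, where $\rho$ is the largest partition occurring in it.}
\smallskip

\noindent So these elements are independent. They are homogeneous, and by \eqref{count-eq} the generating function of their degrees is
$$\sum_{|\mu|=n}\frac{P_\mu(1,\dots,1)^2}{\prod_i(q)_{\mu_i-\mu_{i+1}}},$$
where $P_\mu$ has $n$ arguments. By \eqref{cauchy-eq} this is the Hilbert series of $\bS$. Hence they form a basis.

Over $\Z$ each graded piece of $\bS$ is free of finite rank, and our elements form a basis modulo every prime. So they form a basis over $\Z$, and therefore over any $k$.

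The ideal $J_{\prec\la}$ contains the elements attached to $\kappa\prec\la$. Over $\Z$ it is spanned by them, by $(*)$ applied over $\Q$. The ideal over $k$ is spanned by the image of the ideal over $\Z$, so the general case follows.
\end{proof}

\begin{cor}\label{line-cor}
Put $\ov\bS=\bS/J_{\prec\la}$ and $\eps=\eps_\la$.

\noindent(i) The map $D_\la\to\eps\ov\bS\eps$ is surjective and has the same kernel as \eqref{D-eq}. Thus $\eps\ov\bS\eps\simeq R_\la$.

\noindent(ii) The $R_\la$-modules $\ov\bS\eps$ and $\eps\ov\bS$ are free, with bases $(b\eps)$ and $(\eps b^t)$, $b\in\mathbf B_\la$, and $\eps$ is a heredity idempotent of $\ov\bS$.

\noindent(iii) The submodule $\eps J_{\prec\la}\subset\eps\bS$ does not depend on the choice of $\prec$.
\end{cor}

\begin{proof}
By Theorem \ref{basis-thm}, the ideal $\ov\bS\eps\ov\bS$ has the basis $(adb^t)$ attached to $\la$. We have $a\eps=e_{\wgt a}\,a\eps$, and $1$ is the only word of weight $\mu$. So $\ov\bS\eps$, $\eps\ov\bS$ and $\eps\ov\bS\eps$ have the $k$-bases $(ad)$, $(db^t)$ and $(d)$. Over $\Z$, the action on $u_0$ is therefore a ring isomorphism $\eps\ov\bS\eps\to R_\la$ compatible with \eqref{D-eq}. This gives (i) by base change, and (ii) can be read off from the bases. It is enough to prove (iii) over $\Z$. There \eqref{action-eq} shows that $\eps J_{\prec\la}$ is the annihilator of $U_\la$ in $\eps\bS$.
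\end{proof}

\begin{rem}\label{classical-rem}
Taking the parts of degree zero, we recover the known fact \cite{Green} that the classical Schur algebra $\bS_{n,n}(k)$ has layers $k,\dots,k$, indexed by the partitions of $n$.
\end{rem}

\subsection{Identification with linear arrangements}

Keep the notation of Corollary \ref{line-cor}, and put
$$N_\la=\sgn\ot\Hom_{R_\la}(\eps\ov\bS f,R_\la).$$
This is an $S_n$-equivariant module over $R_\la[x]=R_\la[x_1,\dots,x_n]$. It is free over $R_\la$, and it is obtained by base change from $\Z$.

Let $\Omega$ be the set of maps $\om:\{1,\dots,n\}\to\{1,\dots,\ell\}$ with $|\om^{-1}(j)|=\la_j$ for all $j$. Consider the homomorphism
$$\ev:k[z][x]\to k[z]^\Omega,\qquad h\mapsto\bigl(h(z;z_{\om(1)},\dots,z_{\om(n)})\bigr)_\om.$$
For $C=\A^1$ the definition of $\ov Z_\la$ says that $\cO(\ov Z_\la)=\ev(R_\la[x])$.

\begin{prop}\label{kernel-prop}
There is an $S_n$-equivariant isomorphism of $R_\la[x]$-modules $N_\la\simeq\cO(\ov Z_\la)$. Moreover, $\cO(\ov Z_\la)^{S_n}=R_\la$.
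\end{prop}

\begin{proof}
{\it Step 1: degrees of the generators.} Raise the degrees in $N_\la$ by $n(\la)=\sum_i\binom{\mu_i}2$. The degrees of a homogeneous $R_\la$-basis then have the generating function
$$G_\la(q)=\sum_{b\in\mathbf B_\la,\ \wgt b=(1^n)}q^{n(\la)-\deg b}.$$
Let $\la^{(j)}$ be the partition obtained by lowering $\la_j$ by one and reordering. We claim that
\begin{equation}\label{GP-eq}
G_\la=\sum_{j=1}^\ell q^{j-1}G_{\la^{(j)}},\qquad G_{(1)}=1,
\end{equation}
which is the recursion of Garsia and Procesi \cite{GP}. For $\la=(n)$ both sides are $1$. Otherwise, in a word \eqref{word-eq} of weight $(1^n)$, the partition $\nu$ is obtained by lowering by one a part $\mu_i>\mu_{i+1}$, and $\alpha_i=(a)$ with $0\le a<\mu_i-\mu_{i+1}$. This lowers $n(\la)$ by $\mu_i-1$. As $a$ varies, $\mu_i-1-a$ runs over the numbers $j-1$ with $\la_j=i$. This proves \eqref{GP-eq}.

Thus $G_\la$ is a polynomial with constant term $1$. Let $\xi$ generate the degree zero part of $N_\la$ over $\Z$. The group $S_n$ acts on $\xi$ by a character.

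{\it Step 2: the annihilator of $\xi$.} Let $k$ be a field. By \eqref{action-eq} and Lemma \ref{generic-lem}, the map
$$U_\la\to\Hom_{R_\la}(\eps\ov\bS,Ku_0),\qquad u\mapsto(s\mapsto su),$$
is an isomorphism of $\bS$-modules. So $N_\la\ot_{R_\la}K\simeq\sgn\ot fU_\la$. The space $fU_\la$ has a basis of standard vectors $u_\om$, $\om\in\Omega$, where $v_p$ occurs in the factor number $\om(p)$. The variable $x_p$ acts on $u_\om$ by $z_{\om(p)}$, and $S_n$ permutes the lines $Ku_\om$ transitively. Since $\xi$ is a nonzero eigenvector of $S_n$, all its coordinates are nonzero. Hence the annihilator of $\xi\in N_\la\ot_{R_\la}k[z]$ in $k[z][x]$ is $\ker(\ev)$.

Next we check, over $\Q$ and for $n\ge 2$, that $\xi$ is invariant. If $\la\ne(1^n)$, some transposition fixes a given $\om$. It acts on $u_\om$ by $-1$, hence on $\xi$ by $1$, and so the character is trivial. If $\la=(1^n)$, then $\eps\ov\bS f\simeq\Q[x_1,\dots,x_n]$, and $R_\la$ is the subring of symmetric polynomials. Before the twist and the shift, an invariant functional factors through the averaging map to $R_\la$, and so has degree $\ge0$. But $\xi$ has degree $-\binom n2$. So $\xi$ is anti-invariant before the twist, and invariant after it.

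{\it Step 3: $\xi$ is a generator.} We construct homogeneous elements of $k[z][x]$ whose images under $\ev$ are independent over $k[z]$, and whose degrees are counted by $G_\la$. For $n=1$ take $1$. In general take the products
$$(x_n-z_1)\cdots(x_n-z_{j-1})\cdot h(z;x_1,\dots,x_{n-1}),\qquad j=1,\dots,\ell,$$
where $h$ runs over the family for $\la^{(j)}$, with the variables $z$ relabelled accordingly. On the maps $\om$ with $\om(n)=j$, the products with a larger index vanish, and those with index $j$ are independent by induction. So the whole family is independent, and \eqref{GP-eq} gives the count of degrees.

By Step 2, over a field the submodule $k[z][x]\xi$ of $N_\la\ot_{R_\la}k[z]$ thus has Hilbert series at least $G_\la/(1-q)^\ell$. So it is the whole module. As $k[z]$ is free over $R_\la$, we get $N_\la=R_\la[x]\xi$. This proves the first assertion over every field.

{\it Step 4: arbitrary $k$.} The graded pieces of $N_\la$ over $\Z$ are finitely generated, so $\xi$ is a generator over $\Z$ as well. By the case of $\Q$, the rule $h\xi\mapsto\ev(h)$ defines an embedding $N_\la\to\Z[z]^\Omega$. It stays injective modulo every prime. So it splits over $\Z$ in each degree, and stays injective after tensoring with any $k$. Its image is then $\ev(R_\la[x])$.

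Finally, an $S_n$-invariant element of $k[z]^\Omega$ is a constant family $(c)_\om$. The elements of $\ev(R_\la[x])$ are invariant under the simultaneous action of $W_\la$ on $k[z]$ and on $\Omega$. For a constant family this means that $c\in R_\la$.
\end{proof}

\section{Actions on powers of a curve}\label{curve-sec}

\subsection{The action of $S_n$ on $C^n$}

Let $C$ be as in Theorem I. Put $Y=C^{(n)}$ and $\cS=\cS_n(C)$. For a partition $\la$ we define the ideal $\cJ_{\prec\la}\subset\cS$, the quotient $\ov\cS$, and the diagonal subalgebra
$$\cD_\la\simeq\cO_{\prod_iC^{(\mu_i)}}\subset\eps_\la\cS\eps_\la$$
as in \S\ref{basis-sec}. The analog of \eqref{D-eq} is the map $\cD_\la\to\cO_{C^{(\la)}}$ given by sending $(z_1,\dots,z_\ell)\in C[\la]$ to the collection of divisors $z_1+\dots+z_{\mu_i}$.

\begin{prop}\label{global-prop}
Write $\eps=\eps_\la$.

\noindent(i) The maps $\cD_\la\to\eps\ov\cS\eps$ and $\cD_\la\to\cO_{C^{(\la)}}$ are surjective and have the same kernel. Thus $\eps\ov\cS\eps\simeq\cO_{C^{(\la)}}$.

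\noindent(ii) The element $\eps$ is a heredity idempotent of $\ov\cS$, and $\eps\cJ_{\prec\la}$ does not depend on the choice of $\prec$.

\noindent(iii) Let $N_\la=\sgn\ot\uHom_{C^{(\la)}}(\eps\ov\cS f,\cO)$. Then $L_\la=N_\la^{S_n}$ is a line bundle on $C^{(\la)}$, and the action map $L_\la\ot_{\cO_Y}\cO_{C^n}\to N_\la$ induces an isomorphism $p_\la^*L_\la\simeq N_\la$.
\end{prop}

\begin{proof}
For $C=\A^1$ this is Corollary \ref{line-cor} together with Proposition \ref{kernel-prop}. In general, all the objects involved are coherent sheaves on $Y$. They are built from $\cO_{C^n}$ and $\cO_{C[\la]}$, their group actions and the restriction maps between them, by tensor products, kernels and cokernels. These operations, which include taking invariants, commute with flat base change. So the assertions at a point $y\in Y$ may be checked after a faithfully flat extension of $\cO_{Y,y}$.

Let $y$ lie over the prime $\mathfrak p\subset k$. By \cite[$0_{\rm III}$, 10.3.1]{EGA} there is a flat local homomorphism from $k_{\mathfrak p}$ to a complete noetherian local ring $k'$ whose residue field is an algebraic closure of that of $y$. After this base change we may assume that $y$ is a divisor $\sum n_ic_i$, where the $c_i$ are distinct rational points of the closed fiber. We then pass to the completion at $y$.

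Choose distinct rational points $a_i$ in the closed fiber of $\A^1_{k'}$. By smoothness,
$$\widehat\cO_{C,c_i}\simeq k'[[t]]\simeq\widehat\cO_{\A^1,a_i}.$$
The completion of $\cO_{C^n}$ at $y$ is the product, over the points $(c_{i_1},\dots,c_{i_n})$ above $y$, of the completed tensor products of the rings $\widehat\cO_{C,c_{i_p}}$. Its ring of invariants is $\widehat\cO_{Y,y}$. The completion of $\cO_{C[\la]}$ has the same kind of description. So our isomorphisms identify all the data for $C$ at $y$ with those for $\A^1_{k'}$ at $\sum n_ia_i$, where the assertions are known.
\end{proof}

\begin{proof}[Proof of Theorem I]
The sheaf $N_\la$ is locally free over $C^{(\la)}$, so $p_\la$ is flat by Proposition \ref{global-prop}(iii). Define
$$\wt\cN_\la(F)=\uHom_{C^{(\la)}}(\eps_\la\ov\cS,\ F\ot L_\la^{-1}).$$
Then $\Theta\wt\cN_\la(F)\simeq N_\la\ot L_\la^{-1}\ot F\simeq\cN_\la(F)$, where the tensor products are over $C^{(\la)}$.

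The $\eps_\la$ generate the unit ideal of $\cS$. Applying Lemma \ref{hered-lem}(i) successively to $\eps_{\la^1},\dots,\eps_{\la^p}$, we see that the $\wt\cN_\la$ are fully faithful and give the stated decomposition. By Proposition \ref{global-prop}(ii), these functors do not depend on $\prec$. If $\la\not\le\kappa$, we can choose the order so that $\kappa\prec\la$, and this gives the vanishing of $\Hom(\wt\cN_\la(\cdot),\wt\cN_\kappa(\cdot))$. This proves (i). Part (ii) follows from \S\ref{schur-sec}. Part (iii) follows from Lemma \ref{hered-lem}(ii), because the schemes $C^{(\la)}$ are smooth over $k$.
\end{proof}

\subsection{Wreath products}

\begin{lem}\label{wreath-lem}
Let $\eta$ be a heredity idempotent of a $k$-algebra $H$, and assume that $B=\eta H\eta$ and $H'=H/H\eta H$ are projective over $k$. For $N\ge n$ the algebra $\bS_{N,n}(H)$ has layers
$$\bS_{N,j}(B)\ot\bS_{N,n-j}(H'),\qquad j=n,n-1,\dots,0.$$
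\end{lem}

\begin{proof}
Put $M=M_N(H)$ and $I=M_N(H\eta H)$. Let $\Phi^j$ be the ideal of $\Gamma^nM$ formed by the invariant sums of tensors with at least $j$ factors in $I$. Since $I$ is a direct summand of $M$ over $k$, we have
$$\Phi^j/\Phi^{j+1}\simeq\Bigl(\bigoplus_{|T|=j}I^{\ot T}\ot(M/I)^{\ot T^c}\Bigr)^{S_n}\simeq\Gamma^jI\ot\Gamma^{n-j}(M/I).$$
These are isomorphisms of algebras without unit, as different summands in the middle annihilate each other. We claim that $\eta^{\ot j}\ot1$ is a heredity idempotent of $\Gamma^nM/\Phi^{j+1}$ which generates this ideal. The lemma follows from the claim.

Because $\eta$ is a heredity idempotent, there are finitely generated projective right $B$-modules $P$ and $Q$ with
$$I\eta=\Hom_B(B^N,P),\qquad \eta I=\Hom_B(Q,B^N),\qquad I=\Hom_B(Q,P).$$
So we must show that $\Gamma^j\Hom_B(B^N,P)$ and $\Gamma^j\Hom_B(Q,B^N)$ are finitely generated projective over $\bS_{N,j}(B)$, and that composition identifies their tensor product over this algebra with $\Gamma^j\Hom_B(Q,P)$. By functoriality, these properties pass to direct summands of $P$ and $Q$. Hence we may take $P=Q=B^{N'}$ with $N'\ge N$. In this case they hold because $\bS_{N,j}(B)$ is cut out of $\bS_{N',j}(B)$ by a full idempotent.
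\end{proof}

Let $H_m$ be the path algebra over $k$ of the cyclic quiver with vertices $0,\dots,m-1$. Its modules are the $\Z/m$-graded $k[x]$-modules, that is, the sheaves on $\A^1$ equivariant for the group scheme $\boldsymbol\mu_m$. It is finite over the central subalgebra $k[t]$, where $t=x^m$.

\begin{thm}\label{wreath-thm}
Over any noetherian ring $k$, the category $D^b(\bS_{n,n}(H_m))$ has a semiorthogonal decomposition indexed by the $m$-tuples of partitions $(\la_{(0)},\dots,\la_{(m-1)})$ of total size $n$, with pieces $D^b(R_{\la_{(0)}})$. The category $D^b_{\boldsymbol\mu_m^n\rtimes S_n}(\A^n)$ is a Verdier quotient of it, and the two are equivalent if $n!$ is invertible in $k$.
\end{thm}

\begin{proof}
Every path meeting the vertex $0$ is uniquely of the form $\gamma t^a\gamma'$, where $\gamma'$ ends at $0$, $\gamma$ starts at $0$, and both have length less than $m$. So the idempotent of this vertex is a heredity idempotent, with $B=k[t]$. The quotient is the path algebra of a linear quiver. Its vertices can be removed in turn in the same way, each giving a layer $k$.

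By repeated use of Lemma \ref{wreath-lem}, the algebra $\bS_{n,n}(H_m)$ has layers
$$\bS_{n,j_0}(k[t])\ot\bS_{n,j_1}(k)\ot\dots\ot\bS_{n,j_{m-1}}(k),\qquad j_0+\dots+j_{m-1}=n.$$
A full idempotent replaces each $\bS_{n,j}$ with $\bS_{j,j}$. Now apply Corollary \ref{line-cor}, Remark \ref{classical-rem} and Lemma \ref{hered-lem}(i). The last assertion follows from \S\ref{schur-sec}, since modules over $S_n\ltimes H_m^{\ot n}$ are equivariant sheaves on $\A^n$.
\end{proof}

\begin{cor}\label{Gm1n-cor}
Theorem II holds for $G(m,1,n)$, and in particular for type $B_n$.
\end{cor}

\begin{proof}
Conjugacy classes correspond to $m$-tuples of partitions, where $\la_{(0)}$ lists the cycles along which the product of the roots of unity is $1$. The space $V^g$ has one coordinate $z_j$ for each such cycle. The centralizer acts on it through $\prod_iG(m,1,r_i)$, where the $r_i$ are the multiplicities of the parts of $\la_{(0)}$. So $k[V^g]^{C(g)}$ is the polynomial ring $R_{\la_{(0)}}$ formed from the variables $z_j^m$.
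\end{proof}

The same argument gives an analog of the decomposition in \cite[\S4.3]{PV}.

\begin{prop}\label{Gn-prop}
Let $k$ be an algebraically closed field in which $n!\,|G|$ is invertible. Let $G$ act effectively on a smooth connected curve $C$, and let $m_1,\dots,m_r$ be the ramification indices over the branch points in $Q=C/G$. Put $s=\sum(m_i-1)$. Then $D^b_{G^n\rtimes S_n}(C^n)$ has a semiorthogonal decomposition indexed by the tuples of partitions $(\la_{(0)},\dots,\la_{(s)})$ of total size $n$, with pieces $D^b(Q^{(\la_{(0)})})$.
\end{prop}

\begin{proof}
Let $\mathcal H=G\ltimes\cO_C$, a sheaf of algebras on $Q$, and let $\eta$ be the averaging idempotent. Then $\eta\mathcal H\eta=\cO_Q$. The map $\mathcal H\eta\ot_{\cO_Q}\eta\mathcal H\to\mathcal H$ is a map of vector bundles which is bijective away from the branch points. So $\eta$ is a heredity idempotent. At the $i$th branch point, the completion of $\mathcal H$ is Morita equivalent to that of $H_{m_i}$, with $\eta$ corresponding to the vertex $0$. Hence $\mathcal H/\mathcal H\eta\mathcal H$ has $s$ layers, all equal to $k$.

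Apply Lemma \ref{wreath-lem} over the affine open sets $U\subset Q$ containing the branch points. The sets $U^{(n)}$ cover $Q^{(n)}$, and the ideals and idempotents in the lemma are compatible with restriction. We conclude as in Theorem \ref{wreath-thm}, using Proposition \ref{global-prop} for $Q$.
\end{proof}

\section{Weyl groups via the modular Springer correspondence}\label{weyl-sec}

\subsection{The Springer sheaf}

Let $\bG$ be a complex simple group of adjoint type, with maximal torus $\bT$ and Weyl group $W$. In this section $k$ is a field in which $|W|$ is invertible, and $V=X_*(\bT)\ot_\Z k$. Let $\wt\cN\to\cN$ now denote the Springer resolution of the nilpotent cone, and let $X_a$ be its fiber over $a$. The {\it Springer sheaf} $\mathcal P$ is the direct image of $\underline k[\dim\cN]$. It is a self-dual $\bG$-equivariant perverse sheaf.

\begin{lem}\label{ext-lem}
There is an isomorphism of graded algebras $\Ext^*_\bG(\mathcal P,\mathcal P)\simeq W\ltimes k[V]$, where linear functions have degree $2$.
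\end{lem}

\begin{proof}
Let $E_\Lambda$ be this $\Ext$-algebra with coefficients in $\Lambda$, which is $\Z$ or a field. It is the equivariant Borel--Moore homology of $\wt\cN\times_\cN\wt\cN$ with the convolution product (cf.\ \cite[\S8.6]{CG}). This variety is the union of $|W|$ conormal bundles. Each has dimension $\dim\cN$ and is fibered in affine spaces over the flag variety. So $E_\Lambda$ is free over $H^*_\bG(\wt\cN,\Lambda)=H^*_\bT(pt,\Lambda)$, with the fundamental classes of the components as a basis in degree $0$. In particular, $E_\Z$ is torsion free and $E_\Lambda=E_\Z\ot_\Z\Lambda$.

By \cite{AHJR}, the Springer action gives an isomorphism $\Z W\simeq E_\Z^0$. The relations $whw^{-1}=w(h)$, for $h\in H^*_\bT(pt)$, hold in $E_\C$ by the theorem of Lusztig and Kato (see \cite{Kato} and \cite[\S3.1]{PV}). Hence they hold in $E_\Z$.
\end{proof}

For $a\in\cN$ let $\Pi_a=\bG_a/\bG_a^0$ be the component group of the centralizer, and put
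$$B_a=H^*_{\bG_a^0}(pt,k),\qquad \xi_a=H^{2\dim X_a}(X_a,k).$$
We use the following known facts.

(a) The group $\Pi_a$ is trivial in type $A$, and is an elementary abelian $2$-group in the other classical types. In the exceptional types it is $S_r$ with $r\le5$, and $r=5$ occurs only for $E_8$ (see \cite{CM}). So $|\Pi_a|$ is invertible in $k$. The irreducible representations of $\Pi_a$ are defined over $\Q$, and their reductions are the irreducible representations over $k$. These are absolutely irreducible and self-dual.

(b) The Weyl group of $\bG_a^0$ is a subquotient of $W$, so its order is invertible in $k$. By the theorems of Borel and Chevalley, $B_a$ is then its ring of invariants, a polynomial ring on generators of even degree.

(c) The cohomology $H^*(X_a,\Z)$ is torsion free and vanishes in odd degrees \cite{DLP}. Also $2\dim X_a=\dim\cN-\dim\bG a$, and nilpotent orbits have even dimension.

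(d) Every irreducible representation of $\Pi_a$ that occurs in $H^*(X_a,\C)$ occurs in the top degree (see \cite[24.8]{Lu} and \cite[\S3.2]{PV}). By (a) and (c), the same is true over $k$.

\subsection{Semiorthogonal decomposition}

\begin{thm}\label{weyl-thm}
For every Weyl group as above, the algebra $W\ltimes k[V]$ has layers
$$E_a=\bigl(\End_k(\xi_a)\ot B_a\bigr)^{\Pi_a},$$
indexed by the nilpotent orbits, in any order refining the closure order. Hence $D^b_W(V)$ has a semiorthogonal decomposition into the categories $D^b(E_a)$.
\end{thm}

\begin{proof}
Equivariant local systems $\cL_\sigma$ on the orbit $O=\bG a$ correspond to representations $\sigma$ of $\Pi_a$, and
$$\Ext^*_\bG(\cL_\sigma,\cL_\tau)=(\Hom_k(\sigma,\tau)\ot B_a)^{\Pi_a}.$$
This vanishes in odd degrees. So a complex on $O$ with cohomology in even degrees is the direct sum of its shifted cohomology sheaves.

Let $i$ be the inclusion of $O$, and put $\cL=\cL_{\xi_a}[\dim O]$. By (c), $i^*\mathcal P$ is the sum of $\cL$ and of local systems placed in even degrees less than $-\dim O$. By duality, $i^!\mathcal P$ is the sum of $\cL$ and of local systems in even degrees greater than $-\dim O$. By (d), both complexes are direct summands of finite sums of even shifts of $\cL$.

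For an invariant open set $U\subset\cN$ put $E_U=\Ext^*_\bG(\mathcal P|_U,\mathcal P|_U)$. If $O$ is closed in $U$, there is a long exact sequence relating $E_U$, $E_{U\setminus O}$ and $I=\Ext^*_\bG(i^*\mathcal P,i^!\mathcal P)$. Since $I$ is even, induction on the number of orbits shows that every $E_U$ is even. So we get short exact sequences
$$0\to I\to E_U\to E_{U\setminus O}\to0.$$
By Lemma \ref{ext-lem}, every $E_U$ is therefore a graded quotient of $W\ltimes k[V]$. In particular $E_U^0$ is semisimple, and its ideal $I^0$ is generated by an idempotent $e$ which is central in $E_U^0$.

The direct summand $e\mathcal P|_U$ is a perverse sheaf supported on $O$. So it is $i_*\cL_\sigma[\dim O]$ for some direct summand $\sigma$ of $\xi_a$. On the one hand, $\End_{\Pi_a}(\sigma)=eE_U^0e=I^0$. On the other hand, $I^0\simeq\End_{\Pi_a}(\xi_a)$ as a vector space, by the description of $i^*\mathcal P$ and $i^!\mathcal P$. Thus $\sigma=\xi_a$, and
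$$eE_Ue=\Ext^*_\bG(\cL,\cL)=E_a,\quad E_Ue=\Ext^*_\bG(\cL,i^!\mathcal P),\quad eE_U=\Ext^*_\bG(i^*\mathcal P,\cL).$$
As $i^*\mathcal P$ and $i^!\mathcal P$ are summands of sums of shifts of $\cL$, the last two modules are finitely generated projective over $E_a$, and composition is an isomorphism $E_Ue\ot_{E_a}eE_U\to I$. So $e$ is a heredity idempotent of $E_U$ with quotient $E_{U\setminus O}$. Starting from $U=\cN$ and removing the orbits one at a time, we get the assertion.
\end{proof}

\subsection{Matching with conjugacy classes}

Put $R=k[V]^W$.

\begin{lem}\label{star-lem}
For each $g\in W$, the ring $k[V^g]^{C(g)}$ is the normalization of the image of $R$ in it. In particular, it is an indecomposable $R$-module.
\end{lem}

\begin{proof}
The dimension of the fixed space of a subgroup of $W$ is the rank of an idempotent defined over $\Z[1/|W|]$, so it does not depend on $k$. Hence the pointwise stabilizer $H$ of $V^g$ is the same as over $\C$. The setwise stabilizer of $V^g=V^H$ is $N=N_W(H)$. By \cite[\S2.2]{PV}, one has $N=C(g)H$ in any real reflection group. So $k[V^g]^{C(g)}=k[V^g]^N$. This is a normal domain, finite over $R$.

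Choose $h\in k[V]^N$ that vanishes on all the other $W$-translates of $V^g$, but not on $V^g$. Any $\varphi\in k[V^g]^N$ lifts to some $\wt\varphi\in k[V]^N$. The element $\sum_{w\in W/N}w(h\wt\varphi)$ of $R$ restricts to $h\varphi$ on $V^g$. So $\varphi=h\varphi/h$ lies in the fraction field of the image of $R$.
\end{proof}

\begin{proof}[Proof of Theorem II]
By Corollary \ref{Gm1n-cor}, only the types $A_n$, $G_2$ and $F_4$ remain. We first show that each $E_a$ has layers which are graded polynomial rings. Using a full idempotent, we may replace $\xi_a$ by the multiplicity free representation with the same constituents. If $\Pi_a$ acts trivially on $B_a$, then $E_a$ becomes a product of copies of $B_a$.

In types $A_n$ and $G_2$ we always have $\Pi_a=1$ or $B_a=k$. In type $F_4$ there are four further orbits. For these $\Pi_a=\Z/2$, and the reductive part of $\bG_a^0$ is semisimple of type $A_1$, $A_2$, $A_3$ or $A_1+A_1$ (see \cite[Ch.\ 22]{LS} and \cite[\S3.3]{PV}). Inner automorphisms act trivially on $B_a$. An outer automorphism changes the sign of the cubic generator in types $A_2$ and $A_3$, and exchanges the two generators in type $A_1+A_1$. So if the action is nontrivial, then $B_a=k[y_1,\dots,y_r]$, where $\Pi_a$ changes the sign of $y_1$ only. If $\xi_a$ has one constituent, $E_a$ becomes $k[y_1^2,y_2,\dots,y_r]$. If it has two, $E_a$ becomes $H_2\ot k[y_2,\dots,y_r]$, which has layers $k[y_1^2,y_2,\dots,y_r]$ and $k[y_2,\dots,y_r]$.

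Thus $A=W\ltimes k[V]$ has layers $B_1,\dots,B_s$ that are graded polynomial rings, finite over $R$. By Lemma \ref{hered-lem}(i), it remains to identify them. We have $A/[k[V],A]=\bigoplus_{g\in W}k[V^g]g$. Taking $W$-coinvariants and using Lemma \ref{hered-lem}(iii), we get isomorphisms of graded $R$-modules
$$\bigoplus_{i=1}^sB_i\simeq HH_0(A)\simeq\bigoplus_{g\in W/\sim}k[V^g]^{C(g)}.$$
The parts of degree zero show that $s$ is the number of conjugacy classes. By Lemma \ref{star-lem} and the Krull--Schmidt theorem, we can number the classes so that $B_i\simeq k[V^{g_i}]^{C(g_i)}$ as $R$-modules. Then $R$ has the same image $\ov R$ in both rings, and $B_i$ is a normal domain, finite of rank one over $\ov R$. So both rings are the normalization of $\ov R$, and they are isomorphic as $R$-algebras.
\end{proof}

\section{Wild actions}\label{wild-sec}

\begin{proof}[Proof of Theorem III]
Let $p=\operatorname{char}k$. By \cite{Ev}, the algebra $H^*(G,k)$ is finitely generated, and the cohomology of a subgroup of order $p$ is a finite module over it. So $H^*(G,k)$ is infinite dimensional, and it contains a non-nilpotent class $\zeta$ of some even degree $d>0$. Tensoring with $\zeta:k\to k[d]$ gives morphisms $\zeta_F:F\to F[d]$, natural in $F\in D^b_G(X)$ and compatible with shifts.

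The objects on which $\zeta$ is nilpotent form a triangulated subcategory. Indeed, if $\zeta^a$ and $\zeta^b$ vanish on two vertices of an exact triangle, then $\zeta^{a+b}$ vanishes on the third. This subcategory contains every $F$ with $\Hom(F,F[i])=0$ for $i\gg0$. So it contains every full triangulated subcategory equivalent to the derived category of a smooth variety. If a decomposition of the stated kind existed, $\zeta$ would be nilpotent on every object.

Now let $F$ be the structure sheaf of a closed point $x\in X^G$, with the trivial action of $G$. On $\Hom^*(\cO_X,F)=H^*(G,k)\ot k(x)$ the morphism $\zeta_F$ induces multiplication by $\zeta$, which is not nilpotent. This is a contradiction.
\end{proof}

\end{document}
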